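\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\me}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Kuramoto oscillators with large inertia]{Frequency clusters and the phase diagram of Kuramoto oscillators with large inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

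\begin{abstract}
We determine the long-time frequency distributions of nonidentical Kuramoto oscillators in the limit of large inertia. The results apply to the particle model, the kinetic model, and the Lagrangian form of the hydrodynamic model of Choi and Lee. For arbitrary initial data, the solution spends most of its time near a cluster state. In such a state the population splits into a freely drifting part and groups which satisfy the classical locking criterion and rotate at their own mean frequencies. Conversely, for a large class of frequency densities and all but countably many coupling strengths, every cluster state is approximated for all time by an open set of solutions. For a Gaussian, or any symmetric strictly unimodal density, the stable values of the root mean square order parameter fill exactly the region below Kuramoto's curve. Above Kuramoto's critical coupling there are stable states with any prescribed number of clusters, and when this number is at least two the order parameter does not converge.
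\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Oscillators with different natural frequencies can fall into step through their mutual coupling, and the standard setting for this effect is the Kuramoto model \cite{ABPRS,Kur}. When the oscillators need time to adapt their frequencies, as certain fireflies and the generators of a power grid do, an inertial term is added \cite{Erm91,TLO1}:
\begin{equation}\label{particle}
m\ddot\theta_i+\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i),\qquad i=1,\dots,N.
\end{equation}
Here $m>0$ is the inertia, $K>0$ is the coupling strength, and the natural frequencies $\Omega_i$ are distributed according to a law $g$. The limit $N\to\infty$ is a Vlasov-type kinetic equation \cite{CHY2}. From it, by a mono-kinetic closure, Choi and Lee \cite{CL} obtained the pressureless Euler system
\begin{equation}\label{hydro}
\begin{aligned}
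&\pa_t\rho+\pa_\theta(\rho u)=0,\qquad (\theta,\Omega)\in\T\times\R,\quad t>0,\\
&\pa_t(\rho u)+\pa_\theta(\rho u^2)=\frac\rho m\Big(\Omega-u+K\int_{\T\times\R}\sin(\theta_*-\theta)\rho(\theta_*,\Omega_*,t)g(\Omega_*)\,d\theta_*d\Omega_*\Big).
\end{aligned}
\end{equation}
They proved local well-posedness, critical thresholds, and synchronization of identical oscillators. For a Gaussian $g$ they computed the limiting order parameter as a function of $K$ and observed hysteresis. They left the long-time analysis of nonidentical oscillators open.

We treat the three descriptions together. An \emph{ensemble} is a probability space $(X,\mu)$ with a measurable function $\Omega:X\to\R$, and the phases $\theta=\theta(x,t)\in\R$ evolve by
\begin{equation}\label{main}
\pa_t\theta=v,\qquad m\pa_tv+v=\Omega+F,\qquad F(x,t):=K\int_X\sin(\theta(y,t)-\theta(x,t))\,d\mu(y).
\end{equation}
We always assume that the initial data $(\theta_0,v_0)$ are measurable and $v_0-\Omega\in L^2(\mu)$. A finite set $X$ with the uniform measure gives \eqref{particle}. If $\mu$ is an initial distribution on phase space, \eqref{main} is the characteristic system of the kinetic equation. If $d\mu=\rho_0g\,d\theta d\Omega$ and $v_0=u_0$, it is the Lagrangian form of \eqref{hydro} used in \cite{CL}, which remains meaningful after characteristics cross. Our observables are the order parameter and the joint law of natural and actual frequencies:
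\[
z(t):=\int_Xe^{\ii\theta}\,d\mu,\qquad r(t):=|z(t)|,\qquad P_t:=(\Omega,v(\cdot,t))_\#\mu .
\]

Much of the rigorous theory concerns identical oscillators \cite{CHM,CL}, complete phase-locking at strong coupling \cite{CDHR,CHY1}, or the neighborhood of the incoherent state \cite{CM}. Simulations at large inertia and moderate coupling show quite different behavior. Tanaka, Lichtenberg, and Oishi \cite{TLO1,TLO2} found hysteresis, and also secondary groups of oscillators which lock among themselves at nonzero velocities. Olmi, Navas, Boccaletti, and Torcini \cite{ONBT} found that the hysteresis loop is filled with partially locked states, whose stability they checked only numerically, and that secondary groups make $r(t)$ oscillate. These states have since been studied by simulations and formal self-consistency arguments, in which each group is treated through its own order parameter \cite{GE,Kim25,KKBK,KLS}. The closest analytical works known to us treat two groups of identical oscillators \cite{BBB}, two clusters arising from a bimodal distribution \cite{MM}, and one coherent group in a finite heterogeneous network \cite{BBOB}. We know of no theorem which lists the possible long-time states, or which shows that several clusters can coexist forever when $g$ is unimodal.

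In this paper we answer both questions for fixed $K$ and $g$ and large $m$. The answer is given in terms of the classical criterion for the existence of a phase-locked state \cite{AR,Erm85,MS}, applied to \emph{parts} of the population.

\begin{definition}\label{def}
A nonzero, finite, compactly supported measure $\nu$ on $\R$ with barycenter $V$ is \emph{$K$-lockable} if, for some $h\ge0$,
\begin{equation}\label{lock}
\supp\nu\subset[V-h,V+h]\quad\mbox{and}\quad K\int\sqrt{h^2-(\Omega-V)^2}\,d\nu(\Omega)\ge h^2.
\end{equation}
It is \emph{strictly $K$-lockable} if this holds with an open interval and a strict inequality. A \emph{cluster state} is a measure on $\R^2$ of the form
\[
P=(\Omega,\Omega)_\#\nu_0+\sum_{k\ge1}\nu_k\otimes\delta_{V_k},\qquad\mbox{where}\quad g=\nu_0+\sum_{k\geq1}\nu_k,
\]
$\nu_0\ge0$, and the at most countably many $\nu_k$, $k\ge1$, are $K$-lockable with barycenters $V_k$. The set of cluster states is denoted by $\mc(K,g)$.
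\end{definition}

The measures $\nu_k$ are not normalized, and they may overlap. The oscillators of $\nu_0$ drift at their natural frequencies, and those of $\nu_k$ share the frequency $V_k$.

In Section \ref{sec_limit} we show that nothing else occurs. When $m$ is large, \emph{every} solution stays close to $\mc(K,g)$ for most of the time (Theorem \ref{thm_class}). No assumption is made on $g$ or on the size of the data. For the proof we take a weak limit of the pair correlations $e^{\ii(\theta(y)-\theta(x))}$ on the time scale $m$. The limit lives on pairs with equal velocities, its positivity forces \eqref{lock}, and $\|v-\Omega\|_{L^2}$ becomes a Lyapunov function.

In Section \ref{sec_stab} we prove that nondegenerate cluster states are stable for \emph{all} time and uniformly over the oscillators (Theorem \ref{thm_stab}). The difficulty is the weakness of the damping. A resonant force can be amplified by $\sqrt m$ in the collective motion of a cluster, and again by $\sqrt m$ in the motion of a single member. Classical averaging \cite{SVM} reduces the force between clusters to $O(1/m)$, which is exactly borderline. We therefore show that the remainder has only a negligible resonant part. The drifting oscillators are controlled by the limit theorem of Section \ref{sec_limit}.

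In Section \ref{sec_phase} we combine the two directions. For a large class of densities and all but countably many $K$, the stably realized states are exactly the cluster states and their limits (Theorem \ref{thm_exact}). To describe the resulting phase diagram, suppose that
\begin{equation}\label{uni}
g\mbox{ is an even continuous density, strictly decreasing on }[0,\infty).
\end{equation}
Kuramoto's critical coupling and order parameter for the model \emph{without} inertia are defined by
\begin{equation}\label{kur}
K_c:=\frac2{\pi g(0)},\qquad \Gamma(Kr_K)=1\ \mbox{ for }K>K_c,\qquad \Gamma(h):=K\int_{-1}^1\sqrt{1-s^2}\,g(hs)\,ds,
\end{equation}
and $r_K:=0$ for $K\le K_c$. Up to errors which vanish as $m\to\infty$, the time average of $r^2$ is at most $r_K^2$ for all solutions, and each value in $[0,r_K^2]$ is attained by an open set of solutions (Theorems \ref{thm_bound} and \ref{thm_phase}). Moreover, if $K>K_c$, then \emph{any} partition of the interval $\{g\ge2/(\pi K)\}$ into $n$ subintervals gives a stable state with $n$ clusters. For $n\ge2$ the order parameter of these solutions has no limit. Thus, for large inertia, the quantity $\lim_{t\to\infty}r(t)$ on which the phase diagram in \cite{CL} is based fails to exist on open sets of data.

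We end the introduction with notation. We write $\kappa:=2/(\pi K)$ and $p:=v-\Omega$. The bounded Lipschitz distance between finite measures is $d_{BL}$; distances to sets of measures and closures refer to it. The norm $\|\cdot\|$ is that of $L^2(\mu)$, or of its restriction to a subset that is clear from the context. We say ``lockable'' when $K$ is understood. The letters $c$ and $C$ denote positive constants independent of $m$ and $t$.

\section{Preliminaries}
\subsection{A priori estimates}
The force $F$ is bounded by $K$ and is Lipschitz in $\theta$ for the supremum norm. Hence Picard iteration gives a unique global solution of \eqref{main}. From $m\pa_tp+p=F$ we get
\begin{equation}\label{apriori}
|p(x,t)|\le e^{-t/m}|p(x,0)|+K,\qquad m|\pa_tv(x,t)|\le|p(x,t)|+K.
\end{equation}
In particular, every solution satisfies
\begin{equation}\label{absorb}
\|p(t_0)\|\le2K
\end{equation}
for all sufficiently large $t_0$.

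\subsection{Lockable measures}
The first lemma identifies $\kappa$ as the critical density for the formation of a cluster.

\begin{lemma}\label{lem_lock}
\begin{itemize}
\item[(i)] A measure whose density is less than $\kappa$ a.e.\ is not lockable.
\item[(ii)] A finite measure on a bounded interval, whose density exceeds $\kappa$ a.e.\ on that interval, is strictly lockable.
\item[(iii)] The sum of two lockable measures with the same barycenter is lockable. A $K'$-lockable measure without atoms is strictly $K$-lockable for every $K>K'$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) In \eqref{lock} we would have $h>0$, and the left side of the inequality would be less than $K\kappa\pi h^2/2=h^2$.

(ii) After a translation and a reflection, the barycenter is $0$ and the interval is $[-s,h]$ with $0<s\le h$. Write the density as $\kappa+e$, with $e>0$ a.e. Then $\int_{-s}^h(-\Omega)e\,d\Omega=\kappa(h^2-s^2)/2$. On $(-s,h)$ we have $\sqrt{h^2-\Omega^2}>-\Omega\sqrt{h^2-s^2}/s$. Therefore
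\[
\int_{-s}^h\sqrt{h^2-\Omega^2}\,e\,d\Omega>\frac{\kappa(h^2-s^2)^{3/2}}{2s}\ge\frac\kappa s\int_s^h\Omega\sqrt{h^2-\Omega^2}\,d\Omega\ge\kappa\int_{-h}^{-s}\sqrt{h^2-\Omega^2}\,d\Omega.
\]
Adding $\kappa\int_{-s}^h\sqrt{h^2-\Omega^2}\,d\Omega$ to both sides gives the strict inequality in \eqref{lock}. It remains to increase $h$ slightly.

(iii) For the sum, use the larger of the two values of $h$. For the second claim, $h>0$, so the inequality becomes strict when $K'$ is replaced by $K$, and we again increase $h$ slightly.
\end{proof}

We next recall the stable locked profile of a cluster. Its stability is classical \cite{AR,MS}, and we include the short proof in the form we need. For a function $f$ on $X$ we write $\Delta f:=f(y)-f(x)$.

\begin{lemma}\label{lem_prof}
Let $\nu$ be strictly lockable with barycenter $V$. The function
\[
\Psi(h):=K\int\sqrt{h^2-(\Omega-V)^2}\,d\nu-h^2
\]
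has a largest zero $h_\nu$, and $\max_{\supp\nu}|\Omega-V|<h_\nu\le K\nu(\R)$. Set $\vt:=\arcsin((\Omega-V)/h_\nu)$. Then
\begin{equation}\label{profile}
K\int e^{\ii\vt}\,d\nu=h_\nu,\qquad \gamma:=-\Psi'(h_\nu)=h_\nu-K\int\frac{\sin^2\vt}{\cos\vt}\,d\nu>0.
\end{equation}
If $\Omega$ has law $\nu$ under $\mu|_Y$ and $\xi\in L^2(Y)$ has mean zero, then
\begin{equation}\label{hess}
\frac K2\iint_{Y\times Y}\cos(\Delta\vt)\,(\Delta\xi)^2\,d\mu\, d\mu\ge\gamma\Big(\min_{\supp\nu}\cos\vt\Big)\|\xi\|^2.
\end{equation}
Finally, let $\nu^j\to\nu$ weakly, with supports in neighborhoods shrinking to the convex hull of $\supp\nu$. Then $\nu^j$ is strictly lockable for large $j$, and the corresponding $V$, $h_\nu$, and $\gamma$ converge.
\end{lemma}
\begin{proof}
The function $\Psi$ is strictly concave on $[\max|\Omega-V|,\infty)$, positive at an interior point, and negative for $h>K\nu(\R)$. This gives $h_\nu$ and $\Psi'(h_\nu)<0$. The identities in \eqref{profile} follow from $\Psi(h_\nu)=0$ and $\int\sin\vt\,d\nu=0$. The left side of \eqref{hess} equals
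\[
h_\nu\int_Y\xi^2\cos\vt\,d\mu-K\Big(\int_Y\xi\cos\vt\,d\mu\Big)^2-K\Big(\int_Y\xi\sin\vt\,d\mu\Big)^2,
\]
and it is unchanged when a constant is added to $\xi$. Choose the constant so that $\int_Y\xi\cos\vt\,d\mu=0$; this does not decrease $\|\xi\|$. By the Cauchy--Schwarz inequality the expression is then at least $\gamma\int_Y\xi^2\cos\vt\,d\mu$. The last assertion follows from concavity and the convergence of $\Psi$ and $\Psi'$, which is uniform near the simple zero $h_\nu$.
\end{proof}

\subsection{An auxiliary lemma}
The following energy estimate distinguishes a general force $\beta$, which may be amplified by $\sqrt m$, from a slowly varying force $f$, which is not amplified.

\begin{lemma}\label{lem_damp}
Let $\xi,w,f$ be $C^1$ curves in a real Hilbert space which satisfy, on $[0,T^*)$,
\[
\dot\xi=w+\alpha,\qquad m\dot w+w+\nabla U(\xi)=f+\beta.
\]
Suppose that along the curve $c_0|\xi|^2\le U(\xi)\le C_0|\xi|^2$, $\langle\nabla U(\xi),\xi\rangle\ge c_0|\xi|^2$, and $|\nabla U(\xi)|\le C_0|\xi|$. Set
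\[
D:=m|w|^2+|\xi|^2,\qquad M:=\sup_{t<T^*}\big(|f|^2+m|\beta|^2+m^2|\alpha|^2+m^2|\dot f|^2\big).
\]
Then $D(t)\le C(D(0)+M)$ on $[0,T^*)$ for $m\ge C$, where $C$ depends only on $c_0$ and $C_0$.
\end{lemma}
\begin{proof}
Let $\me:=\frac m2|w|^2+U(\xi)+\frac12\langle\xi,w\rangle-\langle f,\xi\rangle$. For large $m$ we have $cD-CM\le\me\le C(D+M)$. Differentiating,
\[
\dot\me=-\frac{|w|^2}2-\frac{\langle\xi,\nabla U\rangle}{2m}+\langle\beta,w\rangle+\Big\langle\nabla U+\frac w2-f,\alpha\Big\rangle+\frac{\langle\xi,f+\beta-w\rangle}{2m}-\langle\dot f,\xi\rangle.
\]
Young's inequality gives $m\dot\me\le-cD+CM$, and hence $m\dot\me\le-c\me+CM$ with new constants. We conclude by Gr\"onwall's lemma.
\end{proof}

\section{The large inertia limit and long-time states}\label{sec_limit}
The two theorems of this section hold for arbitrary data. They allow the law of $\Omega$ to be a perturbation of $g$, so they apply to \eqref{particle} uniformly for large $N$.

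\begin{theorem}\label{thm_class}
Let $g$ be a probability measure on $\R$ and let $K,\e>0$. There are $m_0,L,\delta>0$ with the following property. If $m\ge m_0$ and $d_{BL}(\Omega_\#\mu,g)\le\delta$, then for every solution of \eqref{main} and every $t_0$ satisfying \eqref{absorb},
\[
\frac1{Lm}\int_{t_0}^{t_0+Lm}\dist\big(P_t,\mc(K,g)\big)\,dt\le\e.
\]
In particular, $\limsup_{T\to\infty}\frac1T\int_0^T\dist(P_t,\mc(K,g))\,dt\le\e$ for every solution.
\end{theorem}

\begin{theorem}\label{thm_bound}
Let $g$ satisfy \eqref{uni} and let $K,\e>0$. There are $m_0,\delta>0$ such that, if $m\ge m_0$ and $d_{BL}(\Omega_\#\mu,g)\le\delta$, then for every solution of \eqref{main} and every $t_0$ satisfying \eqref{absorb},
\[
\frac1m\int_{t_0}^{t_0+m}r(t)^2\,dt\le r_K^2+\e.
\]
\end{theorem}

\subsection{The limit dynamics}
In this subsection, solutions are regarded as functions of the slow time $\tau=t/m\in[0,L]$.

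\begin{proposition}\label{prop_limit}
Consider a sequence of ensembles and solutions $(\theta^j,v^j)$ such that $m_j\to\infty$, the laws of $\Omega^j$ converge weakly to $g$, and $\|p^j(0)\|\le C_1$. Along a subsequence, they can be realized on one probability space $(X,\mu)$ so that $\Omega^j\to\Omega$ and $v^j\to v$ in $C([0,L])$ for a.e.\ $x$, and
\[
G^j:=e^{\ii(\theta^j(y,\tau)-\theta^j(x,\tau))}\rightharpoonup G\quad\mbox{weakly-$*$ in }L^\infty([0,L]\times X\times X).
\]
The paths of $v$ are Lipschitz, and
\begin{equation}\label{diss}
\int_0^L\|\pa_\tau v\|^2\,d\tau\le\frac{C_1^2}2.
\end{equation}
For a.e.\ $\tau$, let $Y_1,Y_2,\dots$ be the level sets of $v(\cdot,\tau)$ of positive measure, let $\nu_k$ be the law of $\Omega$ under $\mu|_{Y_k}$, and let $V_k$ be its barycenter. Then the following hold.
\begin{itemize}
\item[(i)] $G=0$ a.e.\ outside $\bigcup_kY_k\times Y_k$.
\item[(ii)] $v+\pa_\tau v=V_k$ a.e.\ on $Y_k$, and $v+\pa_\tau v=\Omega$ a.e.\ outside $\bigcup_kY_k$.
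\item[(iii)] $\nu_k$ satisfies \eqref{lock} with a number $h_k\ge0$ such that $h_k^2=K^2\iint_{Y_k\times Y_k}G\,d\mu\, d\mu$.
\end{itemize}
If the ensembles carry partitions into a fixed finite number of sets, we can also arrange that the indicator functions of these sets converge a.e.
\end{proposition}

\begin{proof}
\noindent$\bullet$~(Step 1: Compactness): By \eqref{apriori}, $|\pa_\tau p^j|\le|p^j(0)|+2K$. Hence the joint laws of $\Omega^j$, $e^{\ii\theta^j(0)}$, the path $p^j$, and the index of the partition are tight. Skorokhod's representation theorem \cite[Theorem 6.7]{Bil} realizes a subsequence as an a.e.\ convergent sequence on one space. The phases modulo $2\pi$ are recovered from $\pa_\tau\theta^j=m_jv^j$. Since \eqref{main} involves only the joint law, it continues to hold. We pass to a further subsequence along which $G^j$ converges. The limit $p=v-\Omega$ has Lipschitz constant at most $|p(0)|+2K$, and $\|p(0)\|\le C_1$ by Fatou's lemma.

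Set $W(x,\tau):=K\int_XG\,d\mu(y)$. Then $F^j\rightharpoonup\im W$, and the limit of $\pa_\tau p^j+p^j=F^j$ is
\begin{equation}\label{limeq}
\pa_\tau v+v-\Omega=\im W.
\end{equation}

\noindent$\bullet$~(Step 2: Decoupling): For a.e.\ $(x,y)$, the sequence $(\Delta v^j)G^j=-\ii m_j^{-1}\pa_\tau G^j$ is bounded on $[0,L]$ and tends to zero in distributions. Since $\Delta v^j\to\Delta v$ uniformly, $(\Delta v)G^j\rightharpoonup0$ weakly-$*$ in $L^\infty(0,L)$. Dominated convergence, on sets of $(x,y)$ where $\Delta v$ is bounded, gives $(\Delta v)G=0$ a.e. Up to a null set, $\{\Delta v=0\}$ is the union of the sets $Y_k\times Y_k$. This proves (i). It follows that $W=0$ outside $\bigcup_kY_k$, and \eqref{limeq} gives the second half of (ii).

\noindent$\bullet$~(Step 3: Positivity): For an interval $I$ with rational endpoints, let $\chi(x,\tau):=\mathbf 1_I(v(x,\tau))$ and $Z^j(\tau):=\int_X\chi e^{\ii\theta^j}d\mu$. Then
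\[
e^{-\ii\theta^j(x)}Z^j\rightharpoonup\int_XG\chi(y)\,d\mu(y),\qquad |e^{-\ii\theta^j(x)}Z^j|^2=|Z^j|^2\rightharpoonup\iint G\chi(x)\chi(y)\,d\mu\, d\mu.
\]
By weak lower semicontinuity, the squared modulus of the first limit is at most the second limit, for a.e.\ $(x,\tau)$ and all such $I$. Shrinking $I$ to the value of $v$ on $Y_k$ and using (i), we obtain
\begin{equation}\label{CS}
|W|^2\le K^2\iint_{Y_k\times Y_k}G\,d\mu\, d\mu=:h_k^2\quad\mbox{a.e.\ on }Y_k,\qquad K\int_{Y_k}W\,d\mu=h_k^2.
\end{equation}
In particular, $\im W$ has mean zero on $Y_k$.

\noindent$\bullet$~(Step 4: Force balance): The derivative of a Lipschitz function vanishes a.e.\ on its zero set. We apply this to $\tau\mapsto\Delta v$ and use Fubini's theorem. It follows that, for a.e.\ $\tau$, $\pa_\tau v$ is a.e.\ constant on each $Y_k$. By \eqref{limeq}, $\Omega+\im W$ is then constant on $Y_k$. So $\Omega$ is bounded on $Y_k$, and by averaging the constant is $V_k$. This completes (ii). Now \eqref{CS} gives $|\Omega-V_k|\le h_k$ and $\re W\le(h_k^2-(\Omega-V_k)^2)^{1/2}$ on $Y_k$. Integration over $Y_k$ proves (iii).

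\noindent$\bullet$~(Step 5: Dissipation): On $Y_k$, $\pa_\tau v$ is constant and $\im W$ has mean zero. Elsewhere $W=0$. Thus $\int_X\pa_\tau v\,\im W\,d\mu=0$, and \eqref{limeq} yields
\[
\frac12\frac d{d\tau}\|p\|^2=\int_X(\im W-\pa_\tau v)\,\pa_\tau v\,d\mu=-\|\pa_\tau v\|^2.
\]
This proves \eqref{diss}.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm_class}]
Fix $L$ with $K\sqrt{2/L}<\e$. If no $m_0$ and $\delta$ work, then after translations in time there is a sequence of counterexamples to which Proposition \ref{prop_limit} applies with $C_1=2K$. By (ii) and (iii), the law of $(\Omega,v+\pa_\tau v)$ belongs to $\mc(K,g)$ for a.e.\ $\tau$. Hence the law of $(\Omega,v)$ is within $\|\pa_\tau v\|$ of $\mc(K,g)$. By dominated convergence and \eqref{diss}, the averages in the theorem converge to a number which is at most $L^{-1}\int_0^L\|\pa_\tau v\|\,d\tau\le K\sqrt{2/L}<\e$. This is a contradiction.
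\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bound}]
We argue in the same way, with $L=1$. By (i) and (iii), $(r^j)^2=\iint G^j$ converges weakly to $H^2/K^2$, where $H^2:=\sum_kh_k^2$. It suffices to show that $H\le Kr_K$ for a.e.\ $\tau$. Suppose $H>0$ and let $a(\Omega):=\sup_k(h_k^2-(\Omega-V_k)^2)_+^{1/2}$. Summing \eqref{lock} over $k$ gives $H^2\le K\int ag\,d\Omega$.

For $s\ge0$ let $q(h,s):=\int_\R\big((h^2-\Omega^2)_+^{1/2}-s\big)_+d\Omega$. Since $q(h,s)=h^2q(1,s/h)$ and $q(1,\cdot)$ is nonincreasing,
\[
\int_\R(a-s)_+\,d\Omega\le\sum_kq(h_k,s)\le q(H,s).
\]
For $b>0$, the choice $s=(H^2-b^2)_+^{1/2}$ gives
\[
\int_{-b}^ba\,d\Omega\le2bs+q(H,s)=\int_{-b}^b(H^2-\Omega^2)_+^{1/2}\,d\Omega.
\]
By \eqref{uni}, $g$ is a positive superposition of indicator functions of intervals $[-b,b]$. Hence $H^2\le K\int(H^2-\Omega^2)_+^{1/2}g\,d\Omega=H^2\Gamma(H)$. The function $\Gamma$ decreases strictly from $\Gamma(0)=K/K_c$, so $K>K_c$ and $H\le Kr_K$.
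\end{proof}

\section{Global-in-time stability of cluster states}\label{sec_stab}
We call a decomposition $g=\nu_0+\nu_1+\dots+\nu_n$, $n\ge0$, \emph{regular} if
\begin{itemize}
\item $\nu_1,\dots,\nu_n$ are strictly lockable, with distinct barycenters $V_1,\dots,V_n$;
\item $\nu_0$ has a density which is less than $\kappa$ a.e., and $V_k\notin\supp\nu_0$ for $1\le k\le n$.
\end{itemize}
Rational relations between the $V_k$ are allowed. We set $r_k:=h_{\nu_k}/K$.

Consider an ensemble with a measurable partition $X=X_0\cup\dots\cup X_n$. Let $\tilde\nu_k$ be the law of $\Omega$ under $\mu|_{X_k}$, and for $k\geq1$ let $\tilde V_k$ be its barycenter. We require
\begin{equation}\label{close}
d_{BL}(\tilde\nu_k,\nu_k)\le\delta,\quad \dist(\Omega,\supp\nu_k)\le\delta\ \mbox{ on }X_k\quad(k\ge0),\qquad|\tilde V_k-V_k|\le\frac\delta m\quad(k\ge1).
\end{equation}
The main case is $\tilde\nu_k=\nu_k$; the extra freedom is used for finite $N$. For small $\delta$, Lemma \ref{lem_prof} applied to $\tilde\nu_k$ defines $\tilde h_k:=h_{\tilde\nu_k}$ and the profile $\vt$ on $X_k$. We put $V(x):=\tilde V_k$ on $X_k$ for $k\ge1$, and $V(x):=\Omega(x)$ on $X_0$.

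\begin{theorem}\label{thm_stab}
Let $g=\nu_0+\dots+\nu_n$ be regular and let $\e>0$. There are $\delta,m_0>0$ with the following property. Let $m\ge m_0$ and let \eqref{close} hold. Suppose that $|v_0-\Omega|<\delta$ on $X_0$ and that, for $k\ge1$ and some numbers $\varphi_k^0$,
\begin{equation}\label{data}
|\theta_0-\varphi_k^0-\vt|<\frac\delta{\sqrt m},\qquad\Big|v_0(x)-V(x)+\frac Km\int_{X\setminus X_k}\frac{\cos\Delta\theta_0}{\Delta V}\,d\mu(y)\Big|<\frac\delta m\qquad\mbox{on }X_k.
\end{equation}
Then there are $C^1$ functions $\varphi_k$ such that, for all $t\ge0$,
\[
|v-V|\le\e\ \mbox{ on }X,\qquad|\theta-\varphi_k(t)-\vt|\le\e\ \mbox{ on }X_k,\qquad|\dot\varphi_k(t)-V_k|\le\e,
\]
and
\begin{equation}\label{zexp}
\frac1m\int_t^{t+m}\Big|z(s)-\sum_{k=1}^nr_ke^{\ii\varphi_k(s)}\Big|^2ds\le\e.
\end{equation}
\end{theorem}

The numbers $\varphi_k^0$ and the phases on $X_0$ are arbitrary. The admissible data contain a nonempty set which is open for the supremum norm.

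\begin{proof}
It suffices to consider a sequence of ensembles and data with $m\to\infty$ and $\delta\to0$, and to prove the conclusions with $o(1)$ in place of $\e$. We omit the index of the sequence. The symbols $O$ and $o$ are uniform in $x$ and in $t\in[0,T^*)$, where $T^*$ is defined below. Constants are uniform along the sequence by Lemma \ref{lem_prof}.

Fix $d_0>0$ such that eventually $|\Delta V|\ge3d_0$ whenever $x$ and $y$ lie in different parts. For $k\ge1$, let $\varphi_k(t)$ be the mean of $\theta-\vt$ over $X_k$. For a small constant $\sigma>0$, fixed in Step 4, let $[0,T^*)$ be the maximal interval on which
\begin{equation}\label{boot}
\begin{gathered}
|v-V|\le d_0\ \mbox{ on }X_0,\qquad\|v-V\|_{L^2(X\setminus X_0)}\le m^{-3/4},\\
|v-V|\le m^{-1/4}\quad\mbox{and}\quad|\theta-\varphi_k-\vt|\le\sigma\quad\mbox{on }X_k,\quad k\ge1.
\end{gathered}
\end{equation}
These bounds hold at $t=0$ with room to spare, so $T^*>0$. On $[0,T^*)$ we have $p=O(1)$, $\pa_tv=O(1/m)$, and $|\Delta v|\ge d_0$ for $x,y$ in different parts.

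For $x\in X_k$, $k\ge0$, write $F=F^{\rm in}[\theta]+F^{\rm ex}$, where the two terms are the integrals over $X_k$ and $X\setminus X_k$. Define the bounded correctors
\[
A(x,t):=-K\int_{X\setminus X_k}\frac{\cos\Delta\theta}{\Delta v}\,d\mu(y),\qquad B(x,t):=-K\int_{X\setminus X_k}\frac{\sin\Delta\theta}{(\Delta v)^2}\,d\mu(y).
\]
They satisfy
\begin{equation}\label{AB}
\pa_tA=F^{\rm ex}+\frac Km\int_{X\setminus X_k}\frac{\cos\Delta\theta\;\Delta(F-p)}{(\Delta v)^2}\,d\mu(y),\qquad\pa_tB=A+O(1/m).
\end{equation}

\noindent$\bullet$~(Step 1: Drifting oscillators): Let $z_0:=\int_{X_0}e^{\ii\theta}d\mu$. We claim that
\begin{equation}\label{z0}
\sup\Big\{\frac1m\int_I|z_0|^2\,dt:\ I\subset[0,T^*)\mbox{ an interval},\ |I|\le m\Big\}=o(1).
\end{equation}
Otherwise, along a subsequence, there are intervals $I$ with $|I|/m\to\ell>0$ on which this quantity stays away from zero. Apply Proposition \ref{prop_limit}, with the partitions and $L=1$, starting from the left endpoints of these intervals. For $\tau<\ell$ the limit velocities on $X_0$ are separated by $d_0$ from all others. Hence a level set $Y_l$ which meets $X_0$ in positive measure is contained in $X_0$, up to a null set. The law of $\Omega$ on $Y_l$ is then lockable and bounded by $\nu_0$, which contradicts Lemma \ref{lem_lock} (i). Thus $G=0$ on $X_0\times X_0$ for a.e.\ $\tau<\ell$, and so $\int_0^\ell|z_0|^2d\tau\to0$. This proves the claim.

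On $X_0$, \eqref{AB} gives
\[
(m\pa_t+1)(p-A/m)=K\im(z_0e^{-\ii\theta})+O(1/m).
\]
Therefore $|p(t)|\le\delta+C/m+\frac Km\int_0^te^{-(t-s)/m}|z_0(s)|\,ds$. We split the integral into intervals of length at most $m$ and use \eqref{z0}. Together with \eqref{boot}, this gives
\begin{equation}\label{vV}
v-V=o(1)\quad\mbox{on }X.
\end{equation}

\noindent$\bullet$~(Step 2: Averaging): From now on $x\in X_k$ with $k\ge1$. Let $\hat\theta:=\theta-B/m$ and $\hat v:=v-A/m$. By \eqref{AB} and Taylor's formula for $F^{\rm in}$,
\begin{equation}\label{hat}
\pa_t\hat\theta=\hat v+O(m^{-2}),\qquad m\pa_t\hat v+\hat v=\Omega+F^{\rm in}[\hat\theta]+\frac Rm+O(m^{-2}),
\end{equation}
where
\[
R:=-A+K\int_{X_k}\cos\Delta\theta\;\Delta B\,d\mu(y)-K\int_{X\setminus X_k}\frac{\cos\Delta\theta\;\Delta(F-p)}{(\Delta v)^2}\,d\mu(y)=O(1).
\]
The second condition in \eqref{data} and \eqref{vV} give $\hat v(0)-V=o(1/m)$. The term $F^{\rm in}$ has mean zero on $X_k$, so averaging \eqref{hat} yields
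\begin{equation}\label{mean}
\frac1{\mu(X_k)}\int_{X_k}\hat v\,d\mu=\tilde V_k+O(1/m).
\end{equation}

\noindent$\bullet$~(Step 3: The remainder is not resonant): We claim that
\begin{equation}\label{split}
R=S+\pa_tQ+o(1),
\end{equation}
where
\begin{equation}\label{SQ}
S=O(1),\qquad\|\pa_tS\|_{L^2(X_k)}=O(m^{-3/4}),\qquad Q=O(m^{1/4}),\qquad Q(0)=0.
\end{equation}
Insert the definitions of $A$, $B$, and $F$ into $R$, and replace $v$ by $V$ in $p$ and in all denominators. By \eqref{vV} the error is $o(1)$. The resulting function $R_1$ is the sum of a fixed finite number of terms
\[
\re\iint_{X\times X}b(x_1,x_2,x_3)\exp\Big(\ii\sum_{l=1}^3a_l\,\theta(x_l,t)\Big)\,d\mu(x_2)\,d\mu(x_3),\qquad x_1=x.
\]
Here the $a_l$ are fixed integers, and $b$ is uniformly bounded and independent of $t$. Let $V^*:=V_i$ on $X_i$ for $i\ge1$, and $V^*:=\Omega$ on $X_0$. For each term put $\lambda:=\sum_la_lV^*(x_l)$. Call a triple $(x_1,x_2,x_3)$ \emph{slow} if $\lambda=0$ and $a_l=0$ for every $l$ with $x_l\in X_0$. Let $S$ be the contribution of the slow triples to $R_1$.

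On a slow triple, the time derivative of the phase is $\sum_la_l(v-V^*)(x_l)$, and only points of $X\setminus X_0$ contribute. Hence \eqref{close} and the $L^2$ bound in \eqref{boot} give the estimate of $\pa_tS$.

For $T\ge1$ define
\[
Q(t):=\int_0^te^{-(t-s)/T}(R_1-S)(s)\,ds.
\]
Then $R_1-S=\pa_tQ+Q/T$ and $|Q|\le CT$. By \eqref{vV}, every phase has time derivative $\lambda+o(1)$. Comparing it with a linear phase, we find
\[
\frac{|Q|}T\le C\sum\iint_{\mbox{\scriptsize not slow}}\min\Big\{1,\frac2{T|\lambda|}\Big\}\,d\mu(x_2)\,d\mu(x_3)+T\,o(1),
\]
where the sum runs over the terms of $R_1$ and $o(1)$ does not depend on $T$. On each $X_i\times X_{i'}$ the integrand is a bounded continuous function of $(V^*(x_2),V^*(x_3))$, and it depends on $x$ only through $k$. So for fixed $T$ the integrals converge, by \eqref{close}, to the corresponding integrals for $\nu_0,\dots,\nu_n$. For these measures $\lambda\ne0$ for a.e.\ triple that is not slow, because $\nu_0$ has no atoms. The limits therefore tend to zero as $T\to\infty$. We may thus let $T\to\infty$ along the sequence so slowly that $T\le m^{1/4}$ and $Q/T=o(1)$. This proves the claim.

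\noindent$\bullet$~(Step 4: Mean square estimate): Let $f^\circ$ denote a function $f$ minus its mean over $X_k$, and set
\[
\xi:=(\hat\theta-\vt)^\circ,\qquad w:=(\hat v-Q/m^2)^\circ.
\]
By \eqref{boot}, $|\xi|\le2\sigma$. Consider
\[
U(\xi):=\frac K2\iint_{X_k\times X_k}\big(\cos\Delta\vt-\cos(\Delta\vt+\Delta\xi)-\Delta\xi\,\sin\Delta\vt\big)\,d\mu\, d\mu.
\]
By \eqref{profile}, $F^{\rm in}[\vt]=-\tilde h_k\sin\vt=\tilde V_k-\Omega$. Hence the $L^2$ gradient of $U$ is
\[
\nabla U(\xi)=-\big(F^{\rm in}[\vt+\xi]-F^{\rm in}[\vt]\big)=-\big(\Omega-\tilde V_k+F^{\rm in}[\hat\theta]\big).
\]
We have $U(0)=0$ and $\nabla U(0)=0$, and the Hessian at $0$ is the form in \eqref{hess}. On $\{|\xi|\le2\sigma\}$ the Hessian changes by at most $C\sigma$ in operator norm. We fix $\sigma$ so small that it remains uniformly positive on functions of mean zero, and that $|\vt|\le\pi/2-3\sigma$. Then $U$ satisfies the hypotheses of Lemma \ref{lem_damp}. From \eqref{hat}, \eqref{split}, and \eqref{SQ},
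\begin{equation}\label{xiw}
\pa_t\xi=w+O(m^{-7/4}),\qquad m\pa_tw+w+\nabla U(\xi)=\frac{S^\circ}m+o(1/m).
\end{equation}
Initially $\xi=o(m^{-1/2})$ and $w=o(1/m)$, uniformly on $X_k$. We apply Lemma \ref{lem_damp} with $f=S^\circ/m$. By \eqref{SQ},
\[
M=O(m^{-2})+o(m^{-1})+O(m^{-3/2})+O(m^{-3/2}),
\]
and therefore
\begin{equation}\label{L2}
\|\xi\|=o(m^{-1/2}),\qquad\|w\|=o(1/m).
\end{equation}

\noindent$\bullet$~(Step 5: Pointwise estimate): Fix $x\in X_k$. Dropping $\xi(y)$ from the integral which defines $\nabla U$, and using \eqref{profile}, we get
\[
\nabla U(\xi)(x)=\tilde h_k\big(\sin(\vt(x)+\xi(x))-\sin\vt(x)\big)+O(\|\xi\|).
\]
The main term is $U_x'(\xi(x))$, where $U_x(s):=\tilde h_k(\cos\vt(x)-\cos(\vt(x)+s)-s\sin\vt(x))$. These functions are uniformly convex on $|s|\le2\sigma$. By \eqref{xiw} and \eqref{L2}, the scalar pair $(\xi(x),w(x))$ satisfies the system of Lemma \ref{lem_damp} with $f=0$, $\alpha=O(m^{-7/4})$, and $\beta=o(m^{-1/2})$. Thus
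\begin{equation}\label{Linf}
m\,w(x)^2+\xi(x)^2=o(1).
\end{equation}

\noindent$\bullet$~(Step 6: Conclusion): On $X_k$ we have $\theta-\varphi_k-\vt=\xi+O(1/m)$, and $v-V=w+O(1/m)$ by \eqref{mean}. Hence \eqref{vV}, \eqref{L2}, and \eqref{Linf} improve each bound in \eqref{boot} by a factor $o(1)$. By continuity $T^*=\infty$, and the pointwise assertions follow. Finally, \eqref{profile} gives $\int_{X_k}e^{\ii\theta}d\mu=r_ke^{\ii\varphi_k}+o(1)$. Together with \eqref{z0}, this proves \eqref{zexp}.
\end{proof}

\begin{remark}\label{rmk_models}
Suppose that $\nu_k=g\mathbf 1_{E_k}$ for a partition $E_0,\dots,E_n$ of $\R$, as in all the constructions below, and take $X_k=\{\Omega\in E_k\}$.
\begin{itemize}
\item[(i)] Let the frequencies in \eqref{particle} be independent samples from $g$. By the law of large numbers, for each $m\ge m_0$ condition \eqref{close} holds almost surely for all large $N$. The theorem then applies to the particle system for all $t\ge0$, with $\delta$ independent of $N$.
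\item[(ii)] For \eqref{hydro}, condition \eqref{data} can be met with $\rho_0$ and $u_0$ smooth in $\theta$. It suffices to concentrate $\rho_0(\cdot,\Omega)$ near $\varphi_k^0+\vt(\Omega)$ for $\Omega\in E_k$, $k\ge1$. One can also take $X=\R$ and $\mu=g\,d\Omega$. Then $\rho=\delta_{\theta(\Omega,t)}$, $u=v(\Omega,t)$ is a global measure-valued solution of the Eulerian system \eqref{hydro}.
\end{itemize}
\end{remark}

\section{Phase transitions and hysteresis}\label{sec_phase}
\subsection{The set of stable states}
We say that a probability measure $P$ on $\R^2$ is \emph{stably realized} at coupling $K$ if the following holds. For every $\e>0$, all sufficiently large $m$, and every ensemble with $\Omega_\#\mu=g$, there is a nonempty set of initial data, open for the $L^\infty$ distance, on which
\[
\sup_{t\ge0}d_{BL}(P_t,P)\le\e.
\]
The set $\mathcal S(K,g)$ of these measures is closed.

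\begin{theorem}\label{thm_exact}
Let $g$ be a continuous density such that $\{g=c\}$ is finite for every $c>0$. Then for every $K>0$,
\[
\bigcup_{K'<K}\mc(K',g)\subset\mathcal S(K,g)\subset\overline{\mc(K,g)},
\]
and $\mathcal S(K,g)=\overline{\mc(K,g)}$ for all but countably many $K$.
\end{theorem}

\begin{proof}
The second inclusion follows from Theorem \ref{thm_class}. For the first, let $P\in\mc(K',g)$ with $K'<K$. By Theorem \ref{thm_stab} and the closedness of $\mathcal S(K,g)$, it suffices to approximate $P$ by states of regular decompositions with $\nu_k=g\mathbf 1_{E_k}$. Each of the first four steps changes the state by an arbitrarily small amount.

\noindent$\bullet$~(Step 1: Finitely many clusters): Move all but finitely many clusters into $\nu_0$, and merge clusters with the same barycenter. By Lemma \ref{lem_lock} (iii), we obtain strictly $K$-lockable measures $\nu_1,\dots,\nu_n$ with distinct barycenters $V_k$.

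\noindent$\bullet$~(Step 2: Frequency gaps): For small $\ell$, move the restriction of $\nu_0$ to $[V_k-\ell,V_k+\ell]$ into $\nu_k$. The mass moved is $o(1)$ as $\ell\to0$, so the barycenter changes by $o(\ell)$. Strict lockability persists by Lemma \ref{lem_prof}. We may thus assume that $V_k\notin\supp\nu_0$.

\noindent$\bullet$~(Step 3: Disjoint supports): By assumption, $\{g>\kappa\}$ is a finite union of bounded open intervals. Take a bounded interval which contains this set and the supports of $\nu_1,\dots,\nu_n$, and divide it into cells of length at most $\ell'$. Cut each cell $I$ into intervals $I_0,\dots,I_n$ with $\int_{I_k}g\,d\Omega=\nu_k(I)$, taking $I_k$ empty when $\nu_k(I)=0$. Let $E_k$ be the union of the intervals $I_k$ over all cells, and add the exterior of the large interval to $E_0$. As $\ell'\to0$, $g\mathbf 1_{E_k}$ converges weakly to $\nu_k$, and its support lies within $\ell'$ of $\supp\nu_k$. So the properties obtained in Steps 1 and 2 persist for small $\ell'$.

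\noindent$\bullet$~(Step 4: Subcritical remainder): Up to finitely many points, $E_0\cap\{g>\kappa\}$ is a finite disjoint union of open intervals of length at most $\ell'$. Make the restriction of $g$ to each of them a new cluster. This changes velocities by at most $\ell'$. The new clusters are strictly lockable by Lemma \ref{lem_lock} (ii). Their barycenters are interior points of these intervals. Hence they are distinct, they lie outside the support of the remaining drifting part, and they differ from the earlier barycenters, which are not in $\supp(g\mathbf 1_{E_0})$. The remaining density is less than $\kappa$ a.e. The decomposition is now regular.

\noindent$\bullet$~(Step 5: Exceptional couplings): Fix a countable base of the weak topology. If $\mathcal S(K,g)\ne\overline{\mc(K,g)}$, then some element of the base meets $\mc(K,g)$ but meets no $\mc(K',g)$ with $K'<K$. A given element has this property for at most one $K$.
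\end{proof}

\subsection{Unimodal densities}
For $K>K_c$ and $g$ as in \eqref{uni}, the set $J:=\{g\ge\kappa\}$ is a compact interval of positive length. There are no exceptional couplings in the next theorem.

\begin{theorem}\label{thm_phase}
Let $g$ satisfy \eqref{uni}, and consider an ensemble with $\Omega_\#\mu=g$.
\begin{itemize}
\item[(i)] {\bf (Any number of clusters)} Let $K>K_c$, and divide $J$ into consecutive intervals $I_1,\dots,I_n$ of positive length. The decomposition $\nu_k=g\mathbf 1_{I_k}$, $\nu_0=g\mathbf 1_{\R\setminus J}$ is regular, so Theorem \ref{thm_stab} applies to it. If $n\ge2$, $\e$ is small, and $m$ is large, the solutions in that theorem satisfy
\[
\max_{[t,t+m]}r^2-\min_{[t,t+m]}r^2\ge r_1r_n>0\qquad\mbox{for all }t\ge0.
\]
In particular, $r(t)$ has no limit as $t\to\infty$.
\item[(ii)] {\bf (The hysteresis region)} Let $K>0$, $\bar r\in[0,r_K]$, and $\e>0$. For all large $m$ there is a nonempty open set of initial data on which
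\[
\Big|\frac1m\int_t^{t+m}r(s)^2\,ds-\bar r^2\Big|\le\e\qquad\mbox{for all }t\ge0.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Consider first any regular decomposition and a solution as in Theorem \ref{thm_stab}. Let $\langle\cdot\rangle$ denote the average over $[t,t+m]$. Let $\chi=\sum_ka_k\varphi_k$ with fixed integers $a_k$, and suppose $\lambda:=\sum_ka_kV_k\ne0$. Since $\dot\chi=\lambda+O(\e)$,
\[
\langle e^{\ii\chi}\rangle=\lambda^{-1}\langle\dot\chi e^{\ii\chi}\rangle+O(\e)=O(\e+1/m).
\]
By \eqref{zexp}, $r^2$ differs from $\sum_{k,l}r_kr_le^{\ii(\varphi_k-\varphi_l)}$ by $O(\sqrt\e)$ on average. Hence
\begin{equation}\label{msq}
\langle r^2\rangle=\sum_kr_k^2+O(\sqrt\e+1/m).
\end{equation}

(i) Regularity follows from Lemma \ref{lem_lock} (ii), because $V_k$ is an interior point of $I_k$. We have $V_1<\dots<V_n$, so $V_k-V_l=V_n-V_1$ only for $(k,l)=(n,1)$. Thus, for $n\ge2$ and any constant $c\in[0,1]$,
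\[
\big\langle(r^2-c)e^{-\ii(\varphi_n-\varphi_1)}\big\rangle=r_1r_n+O(\sqrt\e+1/m).
\]
If $c$ is the midpoint of the range of $r^2$ on $[t,t+m]$, the left side is at most half the length of this range in modulus. This proves (i).

(ii) If $K\le K_c$, the decomposition $\nu_0=g$ is regular and \eqref{msq} applies with $n=0$. Let $K>K_c$. By approximation we may assume $0<\bar r<r_K$. For $0<b<Kr_K$ we have $\Gamma(b)>1$, so $\nu^b:=g\mathbf 1_{[-b,b]}$ is strictly lockable. By Lemma \ref{lem_prof}, $h_{\nu^b}$ is continuous in $b$ and $b<h_{\nu^b}\le K\nu^b(\R)$. Hence $h_{\nu^b}=K\bar r$ for some $b$.

Take $\nu_1=\nu^b$. Divide $J\setminus[-b,b]$, if it is not empty, into finitely many intervals of $g$-mass at most $\e/2$. Make each of them a cluster, and let $\nu_0$ be the rest of $g$. This decomposition is regular by Lemma \ref{lem_lock} (ii). Since $r_k\le\nu_k(\R)$, we have $\sum_{k\ge2}r_k^2\le\e/2$. We conclude by \eqref{msq}, applying Theorem \ref{thm_stab} with a sufficiently small tolerance.
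\end{proof}

\begin{remark}
When $J\subset[-b,b]$, the state used in (ii) has a single cluster. These are the large inertia versions of the intermediate states of \cite{ONBT}, and Theorem \ref{thm_stab} confirms their stability in this range of $b$. By Theorem \ref{thm_bound}, no value above $r_K$ can be added to (ii). In particular, as $m\to\infty$, persistent macroscopic coherence is possible if and only if $K>K_c$.
\end{remark}

\section{Conclusion}
In the limit of large inertia, the long-time frequency distribution of Kuramoto oscillators is described by the inertia-free locking criterion applied to parts of the population. All solutions stay near cluster states for most of the time, and the regular cluster states persist forever. For unimodal densities this accounts for the filled hysteresis region, the secondary clusters, and the oscillating order parameter seen in simulations.

Several questions remain. Our compactness arguments give no value for $m_0$. The open sets in Theorem \ref{thm_stab} shrink as $m$ grows, and we prove that solutions stay near a cluster state, not that they converge. We do not determine which state is selected by general data or by a slow change of $K$. Finally, we continue solutions of \eqref{hydro} beyond blow-up by letting characteristics cross. It would be interesting to know whether the same phase diagram holds when oscillators of equal natural frequency stick together on collision.

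\end{document}
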